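\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\bn{\bar\nabla}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Stability of the Wulff shape and volume preserving flows]
{Stability of the Wulff shape and smooth convergence of volume preserving anisotropic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex body; Wulff shape; Stability; Volume preserving flow.}

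\begin{abstract}
In the first part of this paper, we prove a sharp quantitative form of the characterization of Wulff shapes by anisotropic curvature measures. It holds for arbitrary convex bodies, and its constant does not depend on the smoothness or the ellipticity of the anisotropy.

In the second part, we show that the volume preserving flow of strictly convex hypersurfaces by any positive power of any anisotropic mean curvature $E_k$ converges smoothly to a Wulff shape. This answers a question of Andrews, Lei, Wei and Xiong. The result holds for powers of nonnegative combinations of the $E_k$ and for more general constraints, and we determine the optimal exponential rate. The estimates pass to limits of smooth flows. For an arbitrary initial convex body and an arbitrary, possibly crystalline, Wulff shape, these limits converge exponentially in the Hausdorff sense. If the Wulff shape is smooth with positive curvature, they are smooth after a uniform time.
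\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The curvature measures of a convex body in $\R^{n+1}$ (a compact convex set with interior points) take over the role of the mean curvatures when the boundary is not smooth. Schneider \cite{Sch79} proved that only for balls is the area measure proportional to another curvature measure, and Kohlmann \cite{Koh98} extended this to nonnegative linear combinations. Anisotropic versions, in which a Wulff shape replaces the ball, are due to Hug \cite{Hug}, Santilli \cite{San}, Andrews, Lei, Wei and Xiong \cite{ALWX}, and Hug and Santilli \cite{HS}. The smooth anisotropic case goes back to \cite{HLMG}.

Rigidity theorems of this kind identify the limits of volume preserving curvature flows \cite{AW,ALWX}, but give no rate of convergence. Our aim is to make the rigidity quantitative, and then to settle the convergence problem left open in \cite{ALWX}.

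\subsection{Anisotropic curvature measures}
Let $W$ be a convex body with the origin in its interior and with support function $\gamma$. We call the sets $x+rW$ Wulff shapes. A convex body is of class $C^\infty_+$ if its boundary is smooth with positive principal curvatures. For $\Lambda\ge1$, let $\cK_\Lambda$ be the class of convex bodies $K$ such that $B_{1/\Lambda}(x)\subset K\subset B_\Lambda(x)$ for some $x$. Throughout the paper we assume
\[
B_{1/\Lambda}(0)\subset W\subset B_\Lambda(0).
\]
We write $V_j(K)=(n+1)V(K[j],W[n+1-j])$ for the mixed volumes of $K$ relative to $W$, and $r_j(K)=(V_j(K)/V_0)^{1/j}$.

If $W$ is of class $C^\infty_+$, we denote by $E_k$ the normalized $k$th elementary symmetric function of the anisotropic principal curvatures of $\pt K$, and by $d\mu=\gamma(\nu)\,d\mathcal H^n$ the anisotropic area element. The anisotropic curvature measure $\Phi_{n-k}(K;\cdot)$ has total mass $V_{n-k}(K)$. It is the sum of $E_k\mu$ and a nonnegative measure which is singular with respect to $\mu=\Phi_n(K;\cdot)$; here $E_k$ is computed at the points where $\pt K$ is twice differentiable (see \cite[\S3 and \S6.2]{ALWX}).

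Fix $a=(a_1,\dots,a_n)$ with $a_k\ge0$ and $\sum_ka_k=1$, and put
\[
P=\sum_{k=1}^na_kE_k,\qquad \bar P=\sum_{k=1}^na_k\frac{V_{n-k}}{V_n},\qquad
\cE(K)=\sum_{k=1}^n\frac{a_kV_{n+1-k}(K)}{n+1-k}.
\]
The deficit
\[
\cD(K)=\cE(K)-\cE\big(r_{n+1}(K)W\big)
\]
is nonnegative, and vanishes only for Wulff shapes. Let $\vartheta(x)=\min\{|x|,x^2\}$.

\begin{thm}\label{thm:stab}
Let $W$ be of class $C^\infty_+$ and let $K\in\cK_\Lambda$. Write $\sum_ka_k\Phi_{n-k}(K;\cdot)=P\mu+\Phi^{\rm sing}$. Then
\begin{equation}\label{eq:stab}
\cD(K)+\min_x\Vol\big(K\triangle(x+r_{n+1}W)\big)^2\le C\left(\int_{\pt K}\vartheta(P-\bar P)\,d\mu+\Phi^{\rm sing}(\R^{n+1})\right),
\end{equation}
where $C$ depends only on $n$, $a$ and $\Lambda$. The bracket cannot be replaced by a higher power of itself.
\end{thm}

When the right-hand side vanishes we recover \cite[Theorem 1.2]{ALWX}. Stability of the ball under a pinching of curvature measures is a classical topic; see \cite{Arn,Hug} and the work of Diskant, Schneider and Kohlmann cited there. For the mean curvature, sharp $L^2$ estimates are known near a sphere \cite{KrM,FZ}, in low dimensions \cite{JMPS,JMOS}, and for planar anisotropies \cite{KK,Kim}. In higher dimensions, anisotropic stability was studied by Scheuer and Zhang \cite{SZ}, and a sharp estimate for $E_1$ was recently obtained by Gon\c calves da Silva and Poggesi \cite{GP}. The latter does not require convexity, but its constant depends on the ellipticity of $\gamma$ and on the $C^{1,1}$ regularity of the boundary. Theorem \ref{thm:stab} covers every $E_k$, and its constant depends on neither.

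\subsection{Volume preserving anisotropic curvature flows}
Let $W$ and $K_0$ be of class $C^\infty_+$ and let $\beta>0$. We consider hypersurfaces $\pt K_t$ moving by
\begin{equation}\label{flow}
\frac{\pt}{\pt t}X=\big(\phi(t)-P^\beta\big)\nu_\gamma,
\end{equation}
where $\nu_\gamma=D\gamma(\nu)$ is the anisotropic normal. Let $G$ be a smooth function on $(0,\infty)^2$ whose partial derivatives satisfy $G_1,G_2\ge0$ and $G_1+G_2>0$. We choose the global term
\begin{equation}\label{eq:phi}
\phi(t)=\frac{\int_{\pt K_t}(G_1P+G_2)P^\beta\,d\mu}{\int_{\pt K_t}(G_1P+G_2)\,d\mu},
\end{equation}
so that $G(\cE(K_t),\Vol(K_t))$ is constant in time. Let $\bar r$ be the radius for which $\bar rW$ has the same value of $G$ as $K_0$. The volume preserving flow by $E_k^{\alpha/k}$ is the case $P=E_k$, $\beta=\alpha/k$, $G=\Vol$.

The volume preserving mean curvature flow was treated by Huisken \cite{Hui}, and its anisotropic analogue by Andrews \cite{And01}. When $W$ is a ball and $P=E_k$, Andrews and Wei \cite{AW} proved smooth convergence for all powers and all such constraints. For general $W$, the best result we know is the following.

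\begin{thm}[{\cite[Theorem 1.3]{ALWX}}]\label{thm:old}
The volume preserving flow by $E_k^{\alpha/k}$ exists for all time and converges to a Wulff shape in the Hausdorff sense. The convergence is smooth and exponential if $k=1$, $k=n$ or $\alpha\ge k$.
\end{thm}

The range $2\le k\le n-1$, $0<\alpha<k$ is posed as a question in \cite[Remark 1.1]{ALWX}. To state our result, let $s=h_K/\gamma$ be the anisotropic support function, where $h_K$ is the usual one. Let $\lambda_W>n$ be the eigenvalue defined in \S\ref{sec:gauss}, and set
\[
f(r)=\Big(\sum_ka_kr^{-k}\Big)^\beta,\qquad \lambda_*=\frac{\lambda_W-n}{n}\,|f'(\bar r)|.
\]

\begin{thm}\label{thm:flow}
Let $W$ and $K_0\in\cK_\Lambda$ be of class $C^\infty_+$. For all $a$, $\beta$ and $G$ as above, the flow \eqref{flow} has a solution of class $C^\infty_+$ for all $t\ge0$. There is a Wulff shape $K_\infty=x_\infty+\bar rW$, with anisotropic support function $s_\infty$, such that the following hold.
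\begin{enumerate}
\item $d_H(K_t,K_\infty)\le Ce^{-\sigma t}$ for $t\ge0$, where $C,\sigma>0$ depend only on $n,a,\beta,\Lambda$.
\item For every $m$ and all $t\ge T$,
\[
\|s(\cdot,t)-s_\infty\|_{C^m(\SS^n)}\le C_me^{-\lambda_*t},
\]
where $T$ depends only on $n,a,\beta,\Lambda,W$, and $C_m$ only on these and $m$.
\item The rate $\lambda_*$ is optimal: for every $\bar r>0$ there are initial bodies with this limit radius for which $\liminf_{t\to\infty}e^{\lambda_*t}d_H(K_t,K_\infty)>0$.
\end{enumerate}
\end{thm}

\begin{cor}
For all $k\in\{1,\dots,n\}$ and all $\alpha>0$, the flow in Theorem \ref{thm:old} converges smoothly to a Wulff shape, at the optimal exponential rate $\frac\alpha n(\lambda_W-n)\bar r^{-1-\alpha}$.
\end{cor}

None of the constants in Theorem \ref{thm:flow} involves the curvature of $K_0$, and those in (1) do not involve the curvature of $W$. We can therefore drop the regularity assumptions. Given arbitrary convex bodies $K_0$ and $W$, choose bodies $K_0^i\to K_0$ and $W^i\to W$ of class $C_+^\infty$, with $W^i=W$ if $W$ is itself of class $C^\infty_+$. A \emph{limit flow} is a limit of the corresponding solutions $K^i_t$ in the Hausdorff distance, locally uniformly for $t\in[0,\infty)$.

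\begin{thm}\label{thm:rough}
Let $W$ and $K_0\in\cK_\Lambda$ be arbitrary convex bodies. Every approximating sequence has a subsequence which converges to a limit flow. Every limit flow starts from $K_0$, is continuous in time, preserves $G(\cE,\Vol)$, and satisfies (1) of Theorem \ref{thm:flow}. If $W$ is of class $C_+^\infty$, then for $t\ge T$ it is a classical $C^\infty_+$ solution of \eqref{flow} and satisfies (2).
\end{thm}

For the volume preserving crystalline mean curvature flow, convergence of convex solutions was proved in \cite{BCCN}, and exponential convergence in the plane in \cite{Kim}. We know of no earlier rate in higher dimensions.

The curvature estimate of \cite{ALWX} for $\alpha\ge k$ needs an asymptotically sharp lower bound for $\phi(t)$ at each time, and this is where the restriction on $\alpha$ enters. We avoid that estimate. We compare $K_t$ with a Wulff shape driven by the same function $\phi(t)$. The global term cancels from the equation for the difference, and the parabolic version \cite{Wang} of Savin's small perturbation theorem \cite{Sav} turns $C^0$ closeness into $C^2$ closeness. Only a time integral of $\phi$ has to be controlled accurately.

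\begin{rem}
We do not prove that limit flows are unique, or that they agree with the minimizing movements in \cite{BCCN,Kim}. We also do not treat constraints on mixed volumes that are not of the form $G(\cE,\Vol)$.
\end{rem}

\subsection{Organization of the paper}
Preliminaries are collected in \S\ref{sec:2}, and Theorem \ref{thm:stab} is proved in \S\ref{sec:3}. Long-time existence is established in \S\ref{sec:4}, and exponential Hausdorff convergence in \S\ref{sec:5}. In \S\ref{sec:6} we prove the smooth convergence and complete the proofs of Theorems \ref{thm:flow} and \ref{thm:rough}. Unless stated otherwise, $C$ denotes a positive constant depending only on $n,a,\beta,\Lambda$.

\section{Preliminaries on anisotropic geometry}\label{sec:2}
In this section $K$ and $W$ are of class $C^\infty_+$. References are \cite{And01,Xia,ALWX,Sch}.

\subsection{Mixed volumes and Alexandrov--Fenchel inequalities}
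The anisotropic principal curvatures $\kappa_1,\dots,\kappa_n>0$ are the eigenvalues of $d\nu_\gamma$. With $E_0=1$ and $E_{n+1}=0$, they satisfy the Newton--Maclaurin inequalities
\[
E_k\le E_1E_{k-1},\qquad E_k^{1/k}\le E_j^{1/j}\quad(1\le j\le k).
\]
For any choice of origin we have the Minkowski formulas
\begin{equation}\label{eq:mink}
\int_{\pt K}E_j\,d\mu=V_{n-j},\qquad\int_{\pt K}sE_j\,d\mu=V_{n+1-j},\qquad0\le j\le n.
\end{equation}
Under a variation with velocity $\eta\nu_\gamma$,
\begin{equation}\label{eq:var}
\frac d{dt}\Vol=\int\eta\,d\mu,\qquad\frac d{dt}\cE=\int\eta P\,d\mu.
\end{equation}
By the Alexandrov--Fenchel inequalities, $q_j=V_{j-1}/V_j$ is non-decreasing in $j$ and $r_j$ is non-increasing in $j$. An arbitrary convex body with $r_n=r_{n+1}$ is a Wulff shape. On $\cK_\Lambda$ the $V_j$ lie between $1/C$ and $C$, and they are Lipschitz in the Hausdorff distance, by monotonicity and homogeneity. In particular
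\begin{equation}\label{eq:Dn}
\cD(K)\ge\cE(r_nW)-\cE(r_{n+1}W)\ge(r_n-r_{n+1})/C.
\end{equation}

\subsection{Anisotropic Gauss map parametrization}\label{sec:gauss}
We identify $\SS^n$ with $\pt W$ by means of $D\gamma$. There are a metric $\bar g$ and a symmetric $3$-tensor $Q$, determined by $W$, such that the anisotropic principal radii $\tau_i=1/\kappa_i$ are the eigenvalues of
\[
\tau_{ij}[s]=\bn_i\bn_js-\tfrac12Q_{ijp}\bn_ps+s\bar g_{ij}.
\]
The translation functions $\langle x,\cdot\rangle/\gamma$ satisfy $\tau=0$. The Codazzi and Simons identities \cite[Lemma 8.1]{ALWX} give, for $\tau=\tau[s]$,
\begin{align}
\bn_j\tau_{k\ell}-\bn_k\tau_{j\ell}&=O(|\tau|),\label{eq:cod}\\
\big(\bn_i\bn_j-\tfrac12Q_{ijp}\bn_p\big)\tau_{k\ell}-\big(\bn_k\bn_\ell-\tfrac12Q_{k\ell p}\bn_p\big)\tau_{ij}&=O(|\tau|),\label{eq:sim}
\end{align}
with constants depending on $W$.

The operator $\Delta_Wu=\tr_{\bar g}\tau[u]-nu$ is elliptic, and is self-adjoint with respect to the anisotropic area measure $\mu_W$ of $\pt W$. Its kernel consists of the constants. By a theorem of Hilbert, the first nonzero eigenvalue of $-\Delta_W$ is $n$, and its eigenspace consists of the translation functions (see \cite[\S12]{And01}, \cite[\S3.1]{SvH}). We denote the next eigenvalue by $\lambda_W$. For the unit ball, $\lambda_W=2(n+1)$.

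\section{Stability of the Wulff shape}\label{sec:3}
As in \cite{Koh98,ALWX}, we play the Minkowski formulas against an inequality of Heintze--Karcher type. The new point is to bound every error by the square of the oscillation of $P$. Until the last part of \S\ref{sec:33}, $K\in\cK_\Lambda$ is of class $C^\infty_+$. Integrals are taken over $\pt K$ unless indicated otherwise, and
\[
\varepsilon^2=\int\vartheta(P-\bar P)\,d\mu .
\]

Let $p(x)=\sum_ka_kx^k$, and define $x_0\in[1/C,C]$ by $p(x_0)=\bar P$. Replace $K$ by $x_0K$ and $a_k$ by $a_kx_0^k/\bar P$. This replaces $P$ by $P/\bar P$, and changes $\Lambda$, the $a_k$, $\varepsilon$ and $\cD$ by bounded factors. The constants below depend on $a$ only through its least positive entry. We may therefore assume that
\[
\bar P=1.
\]
We also put $\hat P=\sum_ka_kE_{k-1}$, so that $P\le E_1\hat P$.

\subsection{Minkowski integral formulas}
The first lemma is a case of the weak stability of Minkowski's quadratic inequality, due to Shenfeld and van Handel \cite[\S6]{SvH}. The use of Reilly's formula comes from Kolesnikov and Milman \cite{KM}. We include the short proof.

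\begin{lem}\label{lem:reilly}
Let $q=V_n/V_{n+1}$ and $\delta=V_n^2/V_{n+1}-V_{n-1}$. After a translation of $K$, we have $|s|\le C$ and $\int(s-1/q)^2d\mu\le C\delta$.
\end{lem}
\begin{proof}
Solve $\Delta u=(n+1)q$ in $K$ with $u_\nu=\gamma(\nu)$ on $\pt K$; the choice of $q$ makes this possible. Let $\mathrm{II}$ and $H$ be the Euclidean second fundamental form and its trace, and write $\nu_\gamma=\gamma(\nu)\nu+\xi$ with $\xi$ tangential. Then $\nabla(\gamma(\nu))=\mathrm{II}(\xi,\cdot)$ and $nE_1=H\gamma+\operatorname{div}_{\pt K}\xi$. Hence
\[
nV_{n-1}=\int\big(H\gamma^2-\mathrm{II}(\xi,\xi)\big)d\mathcal H^n.
\]
Reilly's formula \cite{Rei} and the convexity of $K$ give
\[
\int_K\big((\Delta u)^2-|D^2u|^2\big)=\int\big(H\gamma^2-2\,\mathrm{II}(\xi,\nabla u)+\mathrm{II}(\nabla u,\nabla u)\big)d\mathcal H^n\ge nV_{n-1}.
\]
The integrand on the left equals $n(n+1)q^2-|D^2u-qI|^2$. Therefore $\int_K|D^2u-qI|^2\le n\delta$.

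Let $Z=Du-qx-y$, where the vector $y$ is chosen so that $Z$ has mean zero on $K$. Let $x_1$ be the centre in the definition of $\cK_\Lambda$, so that $\langle x-x_1,\nu\rangle\ge1/\Lambda$. Apply the divergence theorem to $|Z|^2(x-x_1)$, and then the Poincar\'e inequality for convex domains:
\[
\int|Z|^2d\mathcal H^n\le C\int_K\big(|Z|^2+|DZ|^2\big)\le C\delta.
\]
After translating $K$ by $y/q$, we have $\langle Z,\nu\rangle=\gamma(1-qs)$. This proves the integral bound.

For the translated body, $h_K(\nu)=\langle x_1,\nu\rangle+O(1)$, so the integral bound gives $\int|\langle x_1,\nu\rangle|\,d\mathcal H^n\le C$. This integral is $2|x_1|$ times the area of a projection of $K$. Thus $|x_1|\le C$ and $|s|\le C$.
\end{proof}

\begin{lem}\label{lem:deltaP}
The number $\delta_P=\int\hat P\,d\mu-V_{n+1}$ satisfies $\delta_P\le C\varepsilon^2$.
\end{lem}
\begin{proof}
Since $\sum_ka_kV_{n-k}=V_n$ and $q_{n+1-k}\le q_n$,
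\[
\delta_P=\sum_ka_kV_{n+1-k}\Big(1-\frac{q_{n+1-k}}{q_{n+1}}\Big)\ge\frac1C\Big(1-\frac{q_n}{q_{n+1}}\Big)\ge\frac\delta C.
\]
By \eqref{eq:mink}, we also have $\delta_P=\int(P-1)(s-1/q)\,d\mu$. On $\{|P-1|\le1\}$ we use the Cauchy--Schwarz inequality, and on the complement we use $|s|\le C$. Lemma \ref{lem:reilly} then gives $\delta_P\le C\varepsilon\delta_P^{1/2}+C\varepsilon^2$, and the claim follows.
\end{proof}

\subsection{An inequality of Heintze--Karcher type}
We use the covering argument of Montiel and Ros \cite{MR}, in the anisotropic form of \cite{HLMG}. Given $y$ in the interior of $K$, let $t$ be the largest number with $y+tW\subset K$. Then $t\le\Lambda^2$. At a point $x$ of contact we have $y=x-t\nu_\gamma(x)$ and $t\kappa_i(x)\le1$ for all $i$. The map $(x,t)\mapsto x-t\nu_\gamma(x)$ has Jacobian $\gamma(\nu)\prod_i(1-t\kappa_i)$. Hence
\begin{equation}\label{eq:HK}
V_{n+1}\le\int J\,d\mu,\qquad J=(n+1)\int_0^{\min\{\Lambda^2,\,1/\kappa_{\max}\}}\prod_i(1-t\kappa_i)\,dt.
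\end{equation}
Note that $0\le J\le C$. We write $\mathbf 1=(1,\dots,1)$.

\begin{lem}\label{lem:omega}
The function $\omega=1-E_1J$ satisfies $|\kappa/E_1-\mathbf 1|^2\le C\omega$.
\end{lem}
\begin{proof}
For $n=1$ the claim is $J\le1/\kappa_1$, which is clear. Let $n\ge2$ and $y=\kappa/E_1$, so that $1\le y_{\max}\le n$ and $1-E_2(y)=|y-\mathbf 1|^2/(n(n-1))$. For $0\le t\le1/y_{\max}$, apply $E_n\le E_2E_1^{n-2}$ to the nonnegative numbers $1-ty_i$:
\[
\prod_i(1-ty_i)\le(1-t)^n-\big(1-E_2(y)\big)t^2(1-t)^{n-2}.
\]
Integration gives $E_1J\le1-(n+1)(1-E_2(y))\int_0^{1/n}t^2(1-t)^{n-2}dt$.
\end{proof}

Define $Y=\hat P-PJ$. Since $PJ=(1-\omega)P/E_1\le(1-\omega)\hat P$, we have
\begin{equation}\label{eq:Y}
Y\ge\omega\hat P\ge0.
\end{equation}
The next two pointwise inequalities require no bound on $\kappa$.

\begin{lem}\label{lem:point}
Let $m=\sum_kka_k\in[1,n]$. For every $\kappa\in(0,\infty)^n$,
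\begin{align}
|P-1|\,|J-1|&\le\tfrac12Y+C\vartheta(P-1),\label{eq:pa}\\
\hat P-E_n&\le\tfrac{m-1-n}{m}(P-1)+CY+C\vartheta(P-1).\label{eq:pb}
\end{align}
\end{lem}
\begin{proof}
If $|P-1|\ge1/2$, then $1+P\le C\vartheta(P-1)$. Both inequalities follow from $J\le C$ and $\hat P=Y+PJ$.

Now let $|P-1|<1/2$. There is a $k$ with $a_kE_k\ge1/(2n)$, and then $E_{k-1}\ge E_k^{(k-1)/k}\ge1/(2n)$. Hence $\hat P\ge1/C$, and \eqref{eq:Y} gives $\omega\le CY$. Fix a small constant $\omega_0>0$.

Suppose that $\omega\ge\omega_0$. Then $1+\hat P\le CY$ by \eqref{eq:Y}, which gives \eqref{eq:pb}. Moreover $|J-1|\le C\le CY^{1/2}$, and \eqref{eq:pa} follows from Young's inequality.

Suppose that $\omega<\omega_0$. By Lemma \ref{lem:omega}, $P=p(E_1)(1+O(\omega^{1/2}))$. Since $|p(x)-1|\ge|x-1|$ for $x\ge0$, for small $\omega_0$ we obtain $1/C\le E_1\le C$ and
\[
|\kappa-\mathbf 1|+|J-1|\le C\big(|P-1|+\omega^{1/2}\big)\le C\big(|P-1|+Y^{1/2}\big),
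\]
where we used $J=(1-\omega)/E_1$. This gives \eqref{eq:pa}. Finally, $E_j=1+j(E_1-1)+O(|\kappa-\mathbf 1|^2)$ for each $j$. It follows that
\[
\hat P-E_n=\tfrac{m-1-n}{m}(P-1)+O(|\kappa-\mathbf 1|^2),
\]
which gives \eqref{eq:pb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}\label{sec:33}
Using \eqref{eq:HK}, $\int(P-1)\,d\mu=0$ and \eqref{eq:pa}, we find
\[
\int Y\,d\mu\le\delta_P+\int(1-P)(J-1)\,d\mu\le\delta_P+\frac12\int Y\,d\mu+C\varepsilon^2.
\]
By Lemma \ref{lem:deltaP}, $\int Y\,d\mu\le C\varepsilon^2$. Integrating \eqref{eq:pb} now gives $\int\hat P\,d\mu\le V_0+C\varepsilon^2$, while Lemma \ref{lem:deltaP} says that $\int\hat P\,d\mu\le V_{n+1}+C\varepsilon^2$. With $r=r_{n+1}$, these two bounds yield
\[
\sum_ka_kV_{n+1-k}\le V_0\min\{1,r^{n+1}\}+C\varepsilon^2\le\sum_ka_kV_0r^{n+1-k}+C\varepsilon^2.
\]
Each difference $V_{n+1-k}-V_0r^{n+1-k}$ is nonnegative, so $\cD(K)\le C\varepsilon^2$.

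The quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP} states that
\[
\min_x\Vol\big(K\triangle(x+r_{n+1}W)\big)^2\le C(n)\Vol(K)^2\big((r_n/r_{n+1})^n-1\big).
\]
Together with \eqref{eq:Dn}, this proves \eqref{eq:stab} for bodies of class $C^\infty_+$.

We now drop the normalization $\bar P=1$ and let $K\in\cK_\Lambda$ be arbitrary. Let $g$ be its gauge function about an interior point, and put
\[
g_i(x)=\frac{|x|}i+\int_{SO(n+1)}g(Ax)\chi_i(A)\,dA,
\]
where $\chi_i$ is a standard smooth approximate identity. The bodies $K_i=\{g_i\le1\}$ are of class $C_+^\infty$ and converge to $K$. On $\SS^n$, $Dg_i\to Dg$ boundedly almost everywhere. By the differentiation theorem for measures, $D^2g_i$ converges almost everywhere to the Alexandrov Hessian of $g$. In the radial parametrization, therefore, $P_i\to P$ almost everywhere, and the densities of $\mu_i$ converge boundedly almost everywhere to that of $\mu$. The functions $x\mapsto\vartheta(x-\bar P_i)-x$ are uniformly bounded on $[0,\infty)$. Hence
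\begin{align*}
\int\vartheta(P_i-\bar P_i)\,d\mu_i&=\int\big(\vartheta(P_i-\bar P_i)-P_i\big)d\mu_i+\bar P_iV_n(K_i)\\
&\longrightarrow\int\vartheta(P-\bar P)\,d\mu+\Big(\bar PV_n(K)-\int P\,d\mu\Big).
\end{align*}
The last bracket equals $\Phi^{\rm sing}(\R^{n+1})$. The left-hand side of \eqref{eq:stab} is continuous in $K$, so \eqref{eq:stab} holds for $K$.

For the sharpness, take $s=1+\eta v$, where $v$ is an eigenfunction for $\lambda_W$ and $\eta\to0$. The right-hand side of \eqref{eq:stab} is $O(\eta^2)$. Since $v$ is orthogonal to the constants and the translation functions, the symmetric difference is at least a positive multiple of $|\eta|$. \qed

\section{Long-time existence}\label{sec:4}
Write $\Psi=P^\beta$, and let $\psi(\tau)=-\Psi$, regarded as a function of the positive definite matrix $\tau$. Up to reparametrization, \eqref{flow} is the equation
\begin{equation}\label{eq:s}
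\pt_ts=\phi(t)+\psi(\tau[s]).
\end{equation}
The function $\psi$ is strictly increasing. It is also concave. Indeed, $P$ is a positive combination of products of the log-convex functions $1/\tau_i$, so $P$ is log-convex and $P^\beta$ is convex in $(\tau_1,\dots,\tau_n)$; by symmetry it is convex as a function of the matrix. Standard parabolic theory gives a unique solution of class $C_+^\infty$ on a maximal interval $[0,T_{\max})$, depending smoothly on the initial data. The arguments of this section adapt those of \cite{AW} and \cite[\S\S7--9]{ALWX} to our speeds and constraints.

\subsection{Monotonicity of the deficit}
Define
\[
\Theta(t)=\int_{\pt K_t}(P-\bar P)(P^\beta-\bar P^\beta)\,d\mu\ge0,\qquad\theta(t)=\frac{G_1\bar P}{G_1\bar P+G_2}\in[0,1].
\]
From \eqref{eq:phi} and \eqref{eq:var} we obtain
\begin{equation}\label{eq:mono}
\phi=\frac1{V_n}\int\Psi\,d\mu+\frac{\theta\,\Theta}{\bar PV_n},\qquad\frac d{dt}\Vol=\frac{\theta\,\Theta}{\bar P},\qquad\frac d{dt}\cE=-(1-\theta)\Theta.
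\end{equation}
Thus $\Vol(K_t)\ge\Vol(K_0)$ and $\cE(r_n(K_t)W)\le\cE(K_t)\le\cE(K_0)$. So the volume is bounded below and the area is bounded above. For convex bodies this bounds the inradius below and the diameter above. Hence
\begin{equation}\label{eq:class}
K_t\in\cK_{\Lambda'}\quad\text{for all }t,\qquad\Lambda'=\Lambda'(n,a,\Lambda).
\end{equation}
In particular $1/C\le\bar P\le C$. The derivative of $\cE(rW)$ with respect to $\Vol(rW)$ is $p(1/r)$, so
\begin{equation}\label{eq:Ddot}
\frac d{dt}\cD(K_t)=-\Big(1-\theta+\theta\,\frac{p(1/r_{n+1})}{\bar P}\Big)\Theta\le-\frac\Theta C.
\end{equation}

\subsection{Upper bound on the speed}
Let $\psi^{ij}$ be the derivative of $\psi$ at $\tau[s]$, and put $Lu=\psi^{ij}\tau_{ij}[u]$ and $\cT=L1$. We have
\[
\sum_i\kappa_i^2\,\frac{\pt E_k}{\pt\kappa_i}=nE_1E_k-(n-k)E_{k+1}\ge E_1E_k.
\]
Therefore
\begin{equation}\label{eq:L}
Ls=\sum_i\kappa_i\frac{\pt\Psi}{\pt\kappa_i}\le n\beta\Psi,\qquad\cT=\sum_i\kappa_i^2\frac{\pt\Psi}{\pt\kappa_i}\ge\beta\Psi E_1,\qquad\pt_t\Psi=L\Psi-\phi\cT.
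\end{equation}

By \eqref{eq:class} there is $\rho_0=1/C$ such that, for each $t_0$, we can choose the origin with $s(\cdot,t_0)\ge4\rho_0$. At a spatial minimum of $s$ we have $\tau\ge s\bar g$, and hence $\pt_ts\ge-f(s)$. With $d=2\rho_0/f(2\rho_0)$, it follows that
\begin{equation}\label{eq:inner}
2\rho_0\le s\le C\qquad\text{on }[t_0,t_0+d]\cap[0,T_{\max}).
\end{equation}

\begin{prop}\label{prop:tso}
We have $0<\phi(t)\le\max\Psi(\cdot,t)\le C(1+t^{-\theta_0})$, where $\theta_0=n\beta/(1+n\beta)<1$.
\end{prop}
\begin{proof}
The first two inequalities hold because $\phi$ is a weighted mean of $\Psi$. Following Tso \cite{Tso}, consider $Z=\Psi/(s-\rho_0)$ on the interval in \eqref{eq:inner}. At a spatial maximum of $Z$ we have $\tau[\Psi]\le Z\tau[s-\rho_0]$. By \eqref{eq:L} and $\phi>0$,
\[
(s-\rho_0)\pt_tZ\le Z(Ls-\rho_0\cT)+Z\Psi\le Z\Psi(n\beta+1-\rho_0\beta E_1).
\]
If $P\ge1$, then $E_1\ge P^{1/n}\ge(\rho_0Z)^{1/(n\beta)}$. So $Z_{\max}'\le-C^{-1}Z_{\max}^{2+1/(n\beta)}$ whenever $Z_{\max}\ge C$, and therefore $Z_{\max}\le C(1+(t-t_0)^{-\theta_0})$. Now take $t_0=\max\{0,t-d\}$.
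\end{proof}

\subsection{Convexity estimate}
\begin{prop}
$T_{\max}=\infty$.
\end{prop}
\begin{proof}
In this proof only, constants may depend on $W$ and $K_0$. By Proposition \ref{prop:tso} and the smoothness at $t=0$, we have $\phi,\Psi\le C$. The largest radius $\tau_1$ therefore satisfies $\tau_1\ge1/C$.

We work on an interval as in \eqref{eq:inner}, where $|\bn s|\le C$ by convexity. Let $\cL=\psi^{k\ell}(\bn_k\bn_\ell-\frac12Q_{k\ell p}\bn_p)$. By \eqref{eq:L},
\[
(\pt_t-\cL)s=\phi-\Psi-Ls+s\cT\ge2\rho_0\cT-C.
\]
Consider $\zeta=\log\tau_1-As$ at a spatial maximum, in an orthonormal frame in which $\tau$ is diagonal with $\tau_{11}=\tau_1$. As usual, we may compute with $\tau_{11}$ in place of $\tau_1$. Differentiating \eqref{eq:s} twice and using \eqref{eq:sim}, we get
\[
(\pt_t-\cL)\tau_{11}\le\ddot\psi(\bn_1\tau,\bn_1\tau)+C\tau_1\cT+C.
\]
Write $\psi^k=\psi^{kk}$. Concavity gives $\psi^k\ge\psi^1$. The formula for the second derivative of a symmetric function of a matrix \cite{And07}, together with \eqref{eq:cod}, gives
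\[
\frac{\ddot\psi(\bn_1\tau,\bn_1\tau)}{\tau_1}\le-\frac2{\tau_1^2}\sum_{k>1}(\psi^k-\psi^1)(\bn_1\tau_{1k})^2\le-\sum_{k>1}(\psi^k-\psi^1)\frac{(\bn_k\tau_{11})^2}{\tau_1^2}+C\cT.
\]
At the maximum, $\bn\tau_{11}=A\tau_1\bn s$. Consequently
\[
(\pt_t-\cL)\zeta\le A^2\psi^1|\bn s|^2+(C-2A\rho_0)\cT+C(1+A).
\]
Since $\psi^1\le Ls/\tau_1\le C$, the right-hand side is bounded above once $A$ is fixed large. So $\tau_1$ grows by at most a fixed factor on each interval of length $d$.

Suppose that $T_{\max}<\infty$. Then the $\kappa_i$ have a positive lower bound. They are also bounded above, because $P\le C$ and $E_k\ge\kappa_{\max}\kappa_{\min}^{k-1}/C$. Thus \eqref{eq:s} is a concave, uniformly parabolic equation along the solution. The function $s-\int_0^t\phi$ solves an equation of the same kind whose dependence on $t$ is Lipschitz. The Evans--Krylov and Schauder estimates \cite{TW,Lieb} bound all derivatives up to $T_{\max}$, and the solution extends. This is a contradiction.
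\end{proof}

\section{Hausdorff convergence}\label{sec:5}
The following proposition contains part (1) of Theorem \ref{thm:flow}.

\begin{prop}\label{prop:haus}
There are a Wulff shape $K_\infty=x_\infty+\bar rW$ and a constant $\sigma=\sigma(n,a,\beta,\Lambda)>0$ such that, for all $t\ge0$,
\begin{equation}\label{eq:haus}
d_H(K_t,K_\infty)+\int_t^{t+1}|\phi(t')-f(\bar r)|\,dt'\le C\,\cD(K_0)^{\frac1{2n+2}}e^{-\sigma t}.
\end{equation}
\end{prop}
\begin{proof}
Since $1/C\le\bar P\le C$, we have $|P^\beta-\bar P^\beta|\ge\min\{1,|P-\bar P|\}/C$. Theorem \ref{thm:stab} and \eqref{eq:class} then give
\begin{equation}\label{eq:loj}
\cD(K_t)\le C\int\vartheta(P-\bar P)\,d\mu\le C\Theta.
\end{equation}
By \eqref{eq:Ddot}, there is $\sigma_1=1/C$ such that
\begin{equation}\label{eq:decay}
\cD(K_t)+\int_t^\infty\Theta\le C\,\cD(K_0)e^{-2\sigma_1t}.
\end{equation}

Where $|P-\bar P|\le1$, we have $|\Psi-\bar P^\beta|\le C|P-\bar P|$. Elsewhere, $|\Psi-\bar P^\beta|$ is at most the integrand of $\Theta$. Using the second inequality in \eqref{eq:loj} and the formula for $\phi$ in \eqref{eq:mono}, we deduce
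\begin{equation}\label{eq:L1}
|\phi-\bar P^\beta|+\int|\phi-\Psi|\,d\mu\le C(\Theta+\Theta^{1/2}).
\end{equation}
Sum over unit time intervals, using \eqref{eq:decay}, the Cauchy--Schwarz inequality and $\cD(K_0)\le C$. For $t'>t$ this gives
\begin{equation}\label{eq:sweep}
\Vol(K_t\triangle K_{t'})\le\int_t^\infty\!\!\int|\phi-\Psi|\,d\mu\,dt''\le C\,\cD(K_0)^{1/2}e^{-\sigma_1t}.
\end{equation}
The centroid of $K_t$ has speed at most $C\int|\phi-\Psi|\,d\mu$. Hence all the $K_t$ lie in one ball of radius $C$.

For $K,K'\in\cK_{\Lambda'}$ in such a ball, we have
\[
d_H(K,K')^{n+1}\le C\Vol(K\triangle K').
\]
Indeed, suppose that $y\in K$ has distance $d_H(K,K')$ from $K'$. Then the image of $K$ under the homothety with centre $y$ and ratio $d_H(K,K')/C$ lies in $K\setminus K'$.

By \eqref{eq:sweep}, $K_t$ therefore converges to a convex body $K_\infty$, with the bound on $d_H$ claimed in \eqref{eq:haus} and $\sigma=\sigma_1/(n+1)$. By \eqref{eq:decay}, $\cD(K_\infty)=0$, so $K_\infty$ is a Wulff shape. The constraint shows that its radius is $\bar r$. Finally, $|\bar P^\beta-f(\bar r)|\le Cd_H(K_t,K_\infty)$ by the Lipschitz continuity of the mixed volumes. The estimate for $\phi$ now follows from \eqref{eq:L1} and \eqref{eq:decay}.
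\end{proof}

\section{Smooth convergence}\label{sec:6}
In this section constants may also depend on $W$, but they depend on $K_0$ only through $\Lambda$. We move the origin to $x_\infty$, so that $s_\infty=\bar r$. Note that $1/C\le\bar r\le C$.

\subsection{Uniform curvature estimate}
Let $U_r=B_r\times(-r^2,0]\subset\R^n\times\R$. We use the following special case of Wang's parabolic version of Savin's theorem. The norms are the parabolic ones.

\begin{thm}[{\cite[Theorem 1.1]{Wang}}]\label{thm:wang}
Let $F(M,\xi,z,y,t)$ be continuous on $\mathrm{Sym}(n)\times\R^n\times\R\times U_1$ and non-decreasing in $M$, with $F(0,0,0,y,t)=0$. Let $\delta,N>0$. Suppose that, on the set where $\|M\|,|\xi|,|z|<2\delta$, the function $F$ is $C^1$ with first derivatives bounded by $N$, and $F_M$ is $N$-Lipschitz in $M$ and satisfies $N^{-1}I\le F_M\le NI$.

Then there are $\varepsilon_0,C_0>0$, depending only on $n,\delta,N$, such that every solution of $w_t=F(D^2w,Dw,w,y,t)$ in $U_1$ with $|w|\le\varepsilon_0$ satisfies
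\[
\|w\|_{C^2(U_{1/2})}\le\delta,\qquad\|w\|_{C^{2,1/2}(U_{1/2})}\le C_0.
\]
\end{thm}

\begin{prop}\label{prop:reg}
There is $T=T(n,a,\beta,\Lambda,W)$ such that, for all $t\ge T$ and all $m$,
\[
\bar r/2\le\tau_i\le2\bar r,\qquad\|s(\cdot,t)\|_{C^m}\le C_m.
\]
\end{prop}
\begin{proof}
Fix a large time $t_0\ge2$. On $[t_0-1,t_0]$, let $\rho$ solve
\[
\rho'=\phi(t)-f(\rho),\qquad\rho(t_0-1)=\bar r.
\]
By \eqref{eq:haus} and Gronwall's inequality, $\rho$ exists on the whole interval and $|\rho-\bar r|\le Ce^{-\sigma t_0}$. We may assume that this is less than $\bar r/8$. By Proposition \ref{prop:tso}, $|\rho'|\le C$. The difference $w=s-\rho(t)$ satisfies
\begin{equation}\label{eq:w}
\pt_tw=f(\rho(t))-\Psi\big(\rho(t)\bar g+\tau[w]\big),\qquad|w|\le Ce^{-\sigma t_0},
\end{equation}
where $\Psi$ is regarded as a function of $\tau$.

We first extend the operator to all matrices. Choose a constant $\Psi_0$ larger than $f(\bar r/4)$ and than the bound of Proposition \ref{prop:tso} for $t\ge1$. Set $\tilde\Psi(\tau)=\min\{\Psi(\tau),\Psi_0\}$ if $\tau$ is positive definite, and $\tilde\Psi(\tau)=\Psi_0$ otherwise. Since $E_k\ge\kappa_{\max}\kappa_{\min}^{k-1}/C$, the function $\Psi$ tends to infinity at every boundary point of the positive cone. Hence $\tilde\Psi$ is continuous and non-increasing on all symmetric matrices. Replacing $\Psi$ by $\tilde\Psi$ does not affect \eqref{eq:w}.

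Cover $\SS^n$ by finitely many coordinate balls $B_1$ such that the balls $B_{1/2}$ still cover. In each chart, $\tau[w]$ equals $D^2w$ plus a linear expression in $(Dw,w)$ with smooth coefficients. After a shift of time, \eqref{eq:w} thus has the form $w_t=F(D^2w,Dw,w,y,t)$ on $U_1$, with $F$ continuous and non-decreasing in $D^2w$. Since $\tilde\Psi(\rho\bar g)=f(\rho)$, we have $F(0,0,0,y,t)=0$.

Choose $\delta=1/C$ so small that $\|D^2w\|,|Dw|,|w|<2\delta$ implies $|\tau[w]|_{\bar g}\le\bar r/8$. On this set the eigenvalues of $\rho\bar g+\tau[w]$ lie in $[\bar r/2,2\bar r]$, where $\tilde\Psi=\Psi$ is smooth and strictly decreasing. Moreover, $F$ depends on $t$ only through the $C^1$ function $\rho$, and $|\rho'|\le C$. So the hypotheses of Theorem \ref{thm:wang} hold with $\delta$ and $N$ independent of $t_0$.

Choose $T$ so that $Ce^{-\sigma T}\le\varepsilon_0$ in \eqref{eq:w}. For $t_0\ge T$ we obtain the bounds on $\tau_i$ and a uniform $C^{2,1/2}$ bound for $w$ on $U_{1/2}$. The spatial derivatives of $w$ then satisfy linear, uniformly parabolic equations with H\"older continuous coefficients. Repeated use of the interior Schauder estimates bounds all of them at time $t_0$.
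\end{proof}

\subsection{Exponential convergence}
We now prove parts (2) and (3) of Theorem \ref{thm:flow}. Put $u=s-\bar r$ and $b=|f'(\bar r)|$. Let $\|\cdot\|_m$ be the Sobolev norms defined by powers of $1-\Delta_W$. Interpolation between \eqref{eq:haus} and Proposition \ref{prop:reg} gives
\begin{equation}\label{eq:start}
\|u(t)\|_m\le C_m\,\cD(K_0)^{\frac1{4n+4}}e^{-\sigma t/2},\qquad t\ge T.
\end{equation}

Taylor expansion gives $\Psi=f(\bar r)-\frac bn(\Delta_Wu+nu)+O(\|u\|_{C^2}^2)$. By \eqref{eq:phi}, $\phi$ is the mean of $\Psi$ with respect to a probability measure whose density relative to the normalized measure $\mu_W$ is $1+O(\|u\|_{C^2})$, uniformly in $G$. Hence, with $\bar u$ the $\mu_W$-mean of $u$,
\begin{equation}\label{eq:lin}
\pt_tu=\frac bn\big(\Delta_Wu+nu-n\bar u\big)+R,\qquad\|R\|_m\le C_m\|u\|_{m+n+3}^2,\qquad t\ge T.
\end{equation}
The kernel of the linear operator in \eqref{eq:lin} is spanned by the constants and the translation functions. On its orthogonal complement the largest eigenvalue is $-\lambda_*$. Write $u=u^0+u^\perp$ accordingly.

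\begin{lem}\label{lem:boot}
Let $\lambda=\lambda_*$, or $\lambda=\frac23\,2^{-j}\lambda_*$ with an integer $j\ge0$. Suppose that $\|u(t)\|_m\le C_mAe^{-\lambda(t-T)}$ for all $m$ and $t\ge T$. Then for all $m$ and $t\ge T$,
\[
\|u(t)\|_m\le C_m'\big(\|u^\perp(T)\|_m+A^2\big)e^{-\min\{2\lambda,\lambda_*\}(t-T)}.
\]
\end{lem}
\begin{proof}
We have $\|R\|_m\le C_mA^2e^{-2\lambda(t-T)}$. Since $u\to0$, we have $u^0(t)=-\int_t^\infty R^0$, which gives the bound for $u^0$. The bound for $u^\perp$ follows from Duhamel's formula, because $|2\lambda-\lambda_*|\ge\lambda_*/3$.
\end{proof}

Start from \eqref{eq:start}, with the least $j$ such that $\frac23\,2^{-j}\lambda_*\le\sigma/2$. After $j+1$ applications of Lemma \ref{lem:boot}, the rate is $\lambda_*$. This proves (2).

For (3), let $v$ be an eigenfunction for $\lambda_W$ with unit $L^2(\mu_W)$ norm. Consider the initial data $s_0=c_\eta+\eta v$ for small $\eta>0$, where $c_\eta$ is chosen so that the limit radius is $\bar r$. Since $v$ has mean zero, \eqref{eq:var} and the implicit function theorem give $c_\eta=\bar r+O(\eta^2)$. The time $T$ does not depend on $\eta$. By smooth dependence on the initial data over $[0,T]$,
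\[
u^\perp(T)=\eta e^{-\lambda_*T}v+O(\eta^2)
\]
in every norm $\|\cdot\|_m$. The shift of the origin to $x_\infty$ does not affect $u^\perp$.

As $\cD(K_0)=O(\eta)$, \eqref{eq:start} gives the hypothesis of Lemma \ref{lem:boot} with $A$ a positive power of $\eta$. Each application of the lemma replaces $A$ by $\eta+A^2$. After a number of steps independent of $\eta$, we reach $\|u(t)\|_m\le C_m\eta e^{-\lambda_*t}$. By \eqref{eq:lin},
\[
\frac d{dt}\big(e^{\lambda_*t}\langle u,v\rangle\big)=e^{\lambda_*t}\langle R,v\rangle=O(\eta^2e^{-\lambda_*t}),\qquad t\ge T.
\]
Thus $e^{\lambda_*t}\langle u,v\rangle$ converges to $\eta+O(\eta^2)$, which is nonzero for small $\eta$. Since $|\langle u,v\rangle|\le Cd_H(K_t,K_\infty)$, this proves (3) and completes the proof of Theorem \ref{thm:flow}. \qed

\subsection{Proof of Theorem \ref{thm:rough}}
For large $i$, the data $K_0^i$ and $W^i$ satisfy our assumptions with $2\Lambda$ in place of $\Lambda$. By Proposition \ref{prop:tso}, the support functions of $K_t^i$ satisfy $|\pt_th^i|\le C(1+t^{-\theta_0})$, with $C$ independent of $i$. This bound is integrable at $t=0$. By \eqref{eq:class} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous family of convex bodies starting from $K_0$.

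Now consider any limit flow. The constraint passes to the limit, because mixed volumes are continuous in both bodies. Since $d_H(K^i_0,K^i_\infty)\le C$, a subsequence of the Wulff shapes $K^i_\infty$ converges to some $x_\infty+\bar rW$. The estimate (1) passes to the limit.

If $W$ is of class $C^\infty_+$, then $W^i=W$, so Proposition \ref{prop:reg} and (2) hold uniformly in $i$. For $t\ge T$, the functions $s^i$ therefore converge in every spatial $C^m$ norm, locally uniformly in time. The limit satisfies $\bar r/2\le\tau_j\le2\bar r$, and \eqref{eq:phi} and \eqref{eq:s} pass to the limit. Smoothness in time follows from the equation. Since $\lambda_*$ is continuous in $\bar r$, the limit also satisfies (2). \qed

\end{document}
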